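# Prime tree folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Krohn–Rhodes theorem for reversible tree automata, those in which every context permutes the states. Each such automaton is a cascade of top-down automata, simple groups, and primes of a further kind: simple systems of loop operations that do not come from a group. These primes remain indecomposable when cascades are extended with first-order transductions, squaring, the map combinator and all polyregular string functions. As a result, one can decide whether a reversible automaton is derivable from finitely many given automata. There are primes of every size $n\ge5$. Hence the MSO tree transductions have no finite basis, even when all string functions are free, and tree fold cannot be replaced by finitely many of them.

## 1. Introduction

Our subject is the decomposition of tree automata into prime parts. For strings, the Krohn–Rhodes theorem [15] says that every automaton is a cascade of flip-flops and simple groups. It also says that these parts cannot be decomposed further. Thanks to this theorem, the regular and polyregular string functions can be generated without iteration, from a short list of primes together with group multiplication [7, 4].

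**Trees.** For trees, the existing systems avoid decomposing automata. Bojańczyk and Doumane [8] decompose the first-order tree transductions, but reach MSO by declaring every MSO relabelling prime. They observe that doing better would probably need a Krohn–Rhodes theory for trees. Bojańczyk [5] obtains a much smaller system by adding a tree fold combinator, so that evaluating an automaton becomes a basic construction.

This leaves open whether the fold is a convenience or a necessity. Could one replace it by groups and Boolean formulas, the two mechanisms named in [8], or by groups and some other finite list of primes? As of 2026, no general decomposition theorem for tree automata is known [3].

We make two contributions.

**A prime decomposition theorem.** Theorem 4.1 gives both halves of a Krohn–Rhodes theorem for reversible tree automata, the tree counterpart of permutation automata. The decomposition uses only relabellings. Primality holds against a much larger class of operations, which may rearrange the tree, square it, and apply any polyregular function to a traversal of it. For reversible automata, therefore, none of these operations ever helps. The resulting criterion is decidable (Corollary 5.1).

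**Tree fold is necessary.** For each $n\ge5$, some $n$-state automaton cannot be derived from all automata with fewer states, together with all of the above operations (Corollary 5.2). Thus no finite set of MSO tree transductions generates the rest, even with all groups available (Corollary 5.3).

**Earlier work.** Wreath products of tree automata are studied in [16, 9, 10]. They compose automata that run on the same tree, whereas transductions can change the tree between stages. Loops were used to recognise string languages in [2]. Turning a quasigroup into a loop by permuting its arguments is classical [1]. The idea of repeating a pattern until a machine cannot notice a rotation comes from the lower bound of Bojańczyk and Colcombet for tree-walking automata [6]. Our register transducers follow [12, 8].

**Scope.** We do not obtain a decomposition of non-reversible automata. Polynomial growth enters through squaring and map, and we do not treat arbitrary MSO interpretations of trees.

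## 2. Automata and transductions

### 2.1 Division

Trees are finite. Their labels come from a finite ranked alphabet, which has a letter of arity zero. A *$k$-context* is a tree with holes $\Box_1,\dots,\Box_k$, each occurring exactly once. A lone hole is a 1-context.

An *automaton* $B$ is a deterministic bottom-up tree automaton without accepting states. We write $B(t)$ for its state on the tree $t$. Every $k$-context induces a $k$-ary operation on states. A function $\varphi$ on trees *determines* a function $\psi$ if $\varphi(s)=\varphi(t)$ implies $\psi(s)=\psi(t)$.

An *encoding* $g$ from $\Sigma$ to $\Gamma$ assigns a $k$-context over $\Gamma$ to each $k$-ary letter of $\Sigma$. It extends to trees and contexts by substitution, and encodings compose. If $C$ is an automaton over $\Gamma$, then $C\circ g$ is an automaton over $\Sigma$.

**Definition 2.1.** An automaton $B$ *divides* an automaton $C$ if $C\circ g$ determines $B$ for some encoding $g$.

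Division is transitive. If $B$ divides $C$, then $B$ has at most as many reachable states as $C$.

**Definition 2.2.** An automaton is *reversible* if the maximal arity of its letters is two, all its states are reachable, and every 1-context induces a permutation of the states.

### 2.2 Cascades and derivable functions

We use the following tree-to-tree functions.

- **Relabelling by an automaton $C$.** Fix an encoding $g$ from the input alphabet to the alphabet of $C$. The label of each node is extended with the states of $C\circ g$ in its children. The new label also determines the state in the node itself.
- **Top-down relabelling.** There are finitely many states, and the root gets an initial one. The state and letter of a node determine its new letter and the states of its children.
- **First-order transduction.** Output nodes are taken from a fixed number of copies of the input nodes. Formulas define which of them are present, their labels, their child numbers and the ancestor order [8]. MSO transductions are defined likewise.
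- **Register transducer.** There are finitely many registers, and a register of arity $k$ holds a $k$-context over the output alphabet. The registers are computed bottom-up. For each input letter, the *update* of a $k$-ary register is a $k$-context built from output letters and registers of the children. Each register of each child occurs at most once in all these updates together. The output is a designated nullary register at the root.
- **Squaring.** Each node $v$ receives one additional child, which is a copy of the whole input with $v$ marked.
- **Continuous string function.** The input alphabet has only letters of arity at most one. For each automaton $B$ on outputs, some automaton on inputs determines $B(f(t))$. This includes all polyregular string functions [4].

We also use the **map** combinator. If $f$ takes trees over $\Sigma$ and $\Sigma\subseteq\Delta$, then $\mathrm{map}\,f$ takes a tree over $\Delta$ and applies $f$ to each maximal subtree that uses only letters of $\Sigma$.

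A finite group is viewed as an automaton, with its elements as leaves and its multiplication as a binary letter.

**Definition 2.3.** Let $\mathcal P$ be a set of automata.

1. A *cascade over $\mathcal P$* is a composition of top-down relabellings, relabellings by finite simple groups, and relabellings by automata from $\mathcal P$.
2. A function is *derivable from $\mathcal P$* if it is obtained, using composition and map, from cascades over $\mathcal P$, first-order transductions, register transducers, squaring and continuous string functions.

First-order transductions can write a tree as a string, so string functions are also useful on trees. For example, the product of the leaves in any finite monoid is derivable from $\emptyset$.

## 3. Loop systems

**Definition 3.1.** A *loop system* is a finite set $A$ with an element $1$ and a nonempty set $\Omega$ of binary operations, such that for all $\omega\in\Omega$ and $a\in A$:

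- $1\,\omega\,a=a\,\omega\,1=a$;
- the *translations* $x\mapsto a\,\omega\,x$ and $x\mapsto x\,\omega\,a$ are permutations.

A loop system is a reversible automaton, with leaves $A$ and binary letters $\Omega$. Its input trees are called *terms*, and its state on a term $t$ is written $\operatorname{val}(t)$.

**Definition 3.2.** A loop system is:

- *simple* if $|A|\ge2$ and the only equivalences preserved by all translations are equality and the total relation;
- *group-like* if there is a group operation on $A$ such that each member of $\Omega$ is $(x,y)\mapsto xy$ or $(x,y)\mapsto yx$;
- *prime* if it is simple and not group-like.

**Example 3.3 (Primes of every size $n\ge5$).** On $\mathbb Z_n$, consider three permutations: the identity, $x\mapsto x+1$, and
$$\pi(0)=4,\qquad \pi(1)=3,\qquad \pi(x)=x+3\ \text{ otherwise}.$$
Since $\pi(x)-x\in\{2,3,4\}$, they are the rows of a Latin rectangle. Every Latin rectangle extends to a Latin square [13].

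In such a square, let $a*x$ be the entry in column $x$ of the row that has $a$ in column $0$. This is a loop operation with neutral element $0$. The translations $x\mapsto a*x$ generate the full symmetric group, because they generate the cycle $x\mapsto x+1$ and the transposition $(0\ 1)$. Hence the system is simple. It is not group-like, since the left translations of a group generate only $n$ permutations.

**Example 3.4 (Unrestricted copying destroys primes).** In a finite non-abelian simple group, every operation can be written as a product of constants and possibly repeated variables [14]. Hence any automaton can be evaluated by a tree homomorphism that duplicates subtrees, followed by multiplication in a large alternating group. The intermediate tree may have exponential size. Our primes exist because duplication is limited, as it is in the type system of [5].

## 4. Deriving reversible automata

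**Theorem 4.1.** Let $Q$ be a reversible automaton and let $\mathcal P$ be any set of automata. The following are equivalent.

1. Every relabelling by $Q$ is a cascade over $\mathcal P$.
2. The function $t\mapsto Q(t)$, whose output is a one-node tree, is derivable from $\mathcal P$.
3. Every prime that divides $Q$ divides some automaton in $\mathcal P$.

The automata in $\mathcal P$ need not be reversible. The implication $1\Rightarrow2$ holds because a first-order transduction can read the label of the root. We call $3\Rightarrow1$ completeness and $2\Rightarrow3$ soundness.

### 4.1 Completeness

Call an automaton *decomposable* if all relabellings by it are cascades over $\mathcal P$. A divisor of a decomposable automaton is decomposable: compose the encodings, and then rename the labels with a one-state top-down relabelling.

**Lemma 4.2.** For every reversible $Q$ there is a loop system $A$ on the same states such that $A$ divides $Q$, and $Q$ is decomposable if $A$ is.

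*Proof.* The permutations induced by 1-contexts form a group $G$. Choose a state $1$. Let $\Omega$ consist of the operations induced by 2-contexts that have $1$ as a two-sided neutral element.

Take a binary letter $f$ and $\sigma\in G$, and put $F=\sigma\circ f$. Choose states $a,b$ with $F(a,b)=1$. The maps $\sigma_1=F(-,b)$ and $\sigma_2=F(a,-)$ belong to $G$. The operation
$$x\,\omega\,y=F(\sigma_1^{-1}x,\ \sigma_2^{-1}y)$$
is induced by a 2-context. It has neutral element $1$, because $\sigma_1(a)=\sigma_2(b)=1$. So $\omega\in\Omega$, and
$$\sigma(f(x,y))=(\sigma_1x)\,\omega\,(\sigma_2y).$$
In particular $\Omega$ is nonempty. It defines a loop system $A$, which divides $Q$.

By induction on contexts, the last equation generalises as follows. For every $k$-context $K$ of $Q$ and every $\sigma\in G$, there are $\sigma_1,\dots,\sigma_k\in G$ and a $k$-context $K'$ of $A$ with
$$\sigma(K(x_1,\dots,x_k))=K'(\sigma_1x_1,\dots,\sigma_kx_k).$$
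Unary letters are absorbed into $\sigma$, and a leaf is replaced by the image of its state.

Consider the relabelling by $Q$ given by an encoding $g$. Run a top-down relabelling with states $G$, starting from the identity. At a node with letter $c$ and state $\sigma$, it writes $(c,\sigma)$ and sends $\sigma_1,\dots,\sigma_k$ to the children, as above for $K=g(c)$. Then relabel by $A$, encoding $(c,\sigma)$ as $K'$. A subtree $s$ whose root has state $\sigma$ gets the value $\sigma(Q(g(s)))$. A renaming recovers the states of $Q$. ∎

**Lemma 4.3.** Let $A$ be a loop system with $|A|\ge2$ that is not simple. There are two smaller reversible automata dividing $A$ such that $A$ is decomposable if both of them are.

*Proof.* Take a nontrivial equivalence $\theta$ preserved by all translations. It is a congruence, and translations map classes onto classes. The first automaton is the quotient $A/\theta$.

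The states of the second form the class $N$ of $1$. For each class $c$, fix a translation $\tau_c$ that maps $N$ onto $c$. The automaton has the elements of $N$ as leaves. For each $\omega\in\Omega$ and classes $c,d$, it has a binary letter acting as
$$(x,y)\mapsto\tau_{c\,\omega\,d}^{-1}\big(\tau_c(x)\ \omega\ \tau_d(y)\big).$$
It is reversible. It divides $A$, since the maps $\tau_c$ and their inverses are induced by contexts.

To compute a relabelling by $A$ with encoding $g$, first relabel by $A/\theta$. The new label of a node, with old letter $e$, determines the class of every node in the context $g(e)$. Rewrite this context using the binary letters above, replacing each leaf $a$ by $\tau_{[a]}^{-1}(a)$, where $[a]$ is the class of $a$. This is an encoding into the second automaton. It assigns the state $\tau_{[a]}^{-1}(a)$ to a subtree of value $a$. Together with $[a]$, this state determines $a$. ∎

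We now prove $3\Rightarrow1$ by induction on the number of states. Condition 3 passes to divisors, and one-state automata are decomposable. By Lemmas 4.2 and 4.3, it suffices to consider a simple loop system $A$ dividing $Q$.

If $A$ is prime, it divides a member of $\mathcal P$. If $A$ is group-like, it divides its group, by encoding each operation as $\Box_1\Box_2$ or $\Box_2\Box_1$. This group is simple, because translations preserve the partition into cosets of any normal subgroup. In both cases $A$ is decomposable.

### 4.2 Soundness

Fix a prime $A$ for this section and the appendix. We describe an invariant of derivable functions that rules out evaluating $A$.

**Definition 4.4.** An automaton is *blind* if $A$ does not divide it. A function $f$ is *tame* if, for every blind automaton $B$ on outputs, some blind automaton on inputs determines $B(f(t))$.

Thus $B$ is blind if, for every encoding $g$ of terms, two terms of different value have the same state in $B\circ g$. Tame functions are closed under composition. Divisors of blind automata are blind, including their restrictions to subalphabets.

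An encoding $h$ from terms to terms is *faithful* if $\operatorname{val}(h(t))=\operatorname{val}(t)$ for all $t$. Simplicity of $A$ is used in the following lemma, which turns a single collision into a complete loss of information.

**Lemma 4.5 (Hiding).** Let $B_1,\dots,B_m$ be blind automata, and let $g_i$ be an encoding of terms into the alphabet of $B_i$. There is a faithful $h$ such that each $B_i\circ g_i\circ h$ is constant.

*Proof.* It suffices to treat one automaton $X=B_1\circ g_1$. Having found $h$ for it, we continue with the encodings $g_i\circ h$ for $i>1$ and compose the resulting faithful encodings.

For a reachable state $x$, define its *fibre*
$$A_x=\{\operatorname{val}(t):X(t)=x\}.$$
We have $A_x\,\omega\,A_y\subseteq A_{x\omega y}$. Call a fibre *large* if it has the maximum size among fibres. By blindness, this size is at least two. If $A_x$ is large and $b\in A_y$, then counting gives
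$$A_x\,\omega\,b=A_{x\omega y}\qquad\text{and}\qquad b\,\omega\,A_x=A_{y\omega x}.\tag{1}$$

Every $b$ lies in some fibre, so translations map large fibres to large fibres. The equivalence generated by lying in a common large fibre is therefore preserved by translations. By simplicity, it is total.

Fix $\omega$ and a large fibre $A_x$. By (1), the set $A_x\,\omega\,b$ is the same for any two elements $b$ in a common fibre. Hence it is the same for all $b\in A$. The union of these sets is $A$, so large fibres equal $A$.

Let $F$ be the set of states whose fibre is $A$. Form a graph on $F$ with edges $x\to x\,\omega\,y$, for $y\in F$ and $\omega\in\Omega$. Choose $x_0$ in a strongly connected component that has no outgoing edges.

For each $\omega$, there is a path from $x_0\,\omega\,x_0$ back to $x_0$. Realise every state $y$ used along this path by a term of value $1$. This gives a 1-context $p_\omega$ that acts as the identity on $A$ and takes the state $x_0\,\omega\,x_0$ to $x_0$.

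Put $h(\omega)=p_\omega[\Box_1\,\omega\,\Box_2]$, and let $h(a)$ be a term with value $a$ and state $x_0$. Then $h$ is faithful, and $X(h(t))=x_0$ for all $t$. ∎

The next lemma makes the paths to the two arguments of an operation look alike. A *direction* is a pair $(\omega,i)$ with $i\in\{1,2\}$. The path from the root to a hole in a context over $A$ spells a word of directions. Conversely, for a word $w$ of directions, let $w[\Box]$ be the 1-context with this path in which every sibling along the path is the leaf $1$. It acts as the identity on $A$.

**Lemma 4.6 (Padding).** Let $\mu$ be a morphism from words of directions to a finite monoid. There are a word $w$ with $e=\mu(w)$ idempotent, and a faithful encoding of the form
$$h(a)=w[a],\qquad h(\omega)=w\big[\,u_{\omega,1}w[\Box_1]\ \ \omega\ \ u_{\omega,2}w[\Box_2]\,\big],$$
such that the paths to both holes of each $h(\omega)$ have image $e$.

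*Proof.* Let $M$ be the image of $\mu$, and let $e=\mu(w)$ be an idempotent in its minimal ideal. Then $eMe$ is a group with identity $e$. For a direction $d$, choose a word $v$ such that $e\mu(v)e$ is the inverse of $e\mu(d)e$, and put $u_d=wv$. Then $\mu(w\,d\,u_d\,w)=e$. ∎

A *monoid automaton* has a finite monoid as its set of states, and each of its letters acts as
$$(x_1,\dots,x_k)\mapsto m_0\,x_{\pi(1)}\,m_1\cdots x_{\pi(k)}\,m_k$$
for some constants $m_i$ and permutation $\pi$. Groups are examples. The next lemma is where we use that $A$ is not group-like.

**Lemma 4.7.** Monoid automata are blind.

*Proof.* Monoid automata are closed under precomposition with encodings. So suppose that a monoid automaton $X$ on terms determines $\operatorname{val}$.

Fix an expression of the above form for each $\omega$. Substituting $X(1)$ for one argument gives each direction an expression $x\mapsto\ell xr$. The pairs $(\ell,r)$ define a morphism $\mu$, under the product $(\ell,r)(\ell',r')=(\ell\ell',r'r)$. Apply Lemma 4.6 and write $e=(\varepsilon,\eta)$. Both $\varepsilon$ and $\eta$ are idempotent.

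Let $\bar\omega$ be $\omega$ or its opposite, chosen so that its first argument comes first in the fixed expression. In $X\circ h$, the operation $\bar\omega$ acts as
$$(x,y)\mapsto\varepsilon\,x\,\beta_\omega\,y\,\eta,\qquad\text{where }\ \eta\beta_\omega=\beta_\omega=\beta_\omega\varepsilon.$$
Indeed, the factor before $x$ is the left component of the image of the path to $x$. The factor after $y$ is the right component for the path to $y$. The middle factor begins with $\eta$ and ends with $\varepsilon$, because both holes are wrapped in $w$.

Consequently, for any $\omega,\nu\in\Omega$, both $(x\,\bar\omega\,y)\,\bar\nu\,z$ and $x\,\bar\omega\,(y\,\bar\nu\,z)$ evaluate to
$$\varepsilon\,x\,\beta_\omega\,y\,\beta_\nu\,z\,\eta.$$
Since $X\circ h$ determines $\operatorname{val}$, the identity $(a\,\bar\omega\,b)\,\bar\nu\,c=a\,\bar\omega\,(b\,\bar\nu\,c)$ holds in $A$. Taking $b=1$ shows that $\bar\omega=\bar\nu$. This common operation is an associative loop operation, and hence a group operation. Thus $A$ is group-like, a contradiction. ∎

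**Lemma 4.8.** Relabellings by blind automata are tame, and so are all top-down relabellings.

*Proof.* Let $B$ be a blind automaton on outputs.

Consider first a relabelling $f$ by a blind automaton $C$. Absorbing the encoding into $C$, we may assume that $C$ runs on the input alphabet. The pair $(C(t),B(f(t)))$ is computed by an automaton, which we show to be blind.

Given an encoding $g$ of terms, Lemma 4.5 provides a faithful $h$ such that $C\circ g\circ h$ is constant. The new labels inside each context $g(h(\omega))$ then do not depend on the terms substituted into it. So $f\circ g\circ h$ is an encoding. By blindness of $B$, two terms of different value get the same state in $B\circ f\circ g\circ h$. Their images under $h$ give the required collision.

Consider now a top-down relabelling, and write $f_s$ for its version with initial state $s$. The tuple of all values $B(f_s(t))$ is computed by an automaton $B'$. Given $g$, let $\mu(\omega,i)$ be the function from the state at the root of $g(\omega)$ to the state at its $i$-th hole. Apply Lemma 4.6.

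If $e(s)=s$, then both holes of each $g(h(\omega))$ receive the state $s$. Hence $f_s\circ g\circ h$ is an encoding. Lemma 4.5 gives a faithful $h'$ that makes $B\circ f_s\circ g\circ h\circ h'$ constant for all such $s$.

Any initial state is sent by $g(w[\Box])$ to a state fixed by $e$. Therefore the terms $w[h(h'(a))]$, for $a\in A$, have different values and the same state in $B'\circ g$. So $B'$ is blind. ∎

The other operations are handled in the appendix. The main case is that of register transducers. After padding, each register either holds a constant, or behaves like an encoding, or behaves like a monoid automaton.

**Proposition 4.9.** Register transducers, first-order transductions, squaring and continuous string functions are tame. If $f$ is tame, so is $\mathrm{map}\,f$.

We can now prove $2\Rightarrow3$. Suppose that the prime $A$ divides $Q$ but no member of $\mathcal P$. The members of $\mathcal P$ are then blind, and so are groups, by Lemma 4.7. By Lemma 4.8 and Proposition 4.9, every function derivable from $\mathcal P$ is tame.

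Suppose that $t\mapsto Q(t)$ is one of them. The automaton that reads its one-node output is blind, because its alphabet has no 2-contexts. Hence some blind automaton determines $Q$. But $A$ divides $Q$, and so it divides this automaton, a contradiction. This proves Theorem 4.1. ∎

## 5. Bases for tree transductions

**Corollary 5.1.** Given a reversible automaton $Q$ and a finite set $\mathcal P$ of automata, one can decide whether $t\mapsto Q(t)$ is derivable from $\mathcal P$.

*Proof.* A prime dividing $Q$ has at most as many elements as $Q$ has states. Up to isomorphism there are finitely many such loop systems, and they can be listed.

It remains to decide whether a loop system $A$ divides an automaton $C$. An encoding matters only through the states and binary operations that it induces in $C$. The reachable states and the operations induced by 1-contexts can be computed by saturation. A 2-context consists of one branching node, with trees at its other children, and three 1-contexts around it. So the operations induced by 2-contexts are computable too.

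For each of the finitely many assignments, compute the reachable pairs $(C(g(t)),\operatorname{val}(t))$, and check whether the first coordinate determines the second. ∎

For $\mathcal P=\emptyset$, this decides whether a reversible tree automaton reduces to string functions. It does exactly when no prime divides it.

**Corollary 5.2.** For every $n\ge5$, there is a tree language recognised with $n$ states whose characteristic function is not derivable from the set of all automata with fewer than $n$ states.

*Proof.* Take a prime $A$ of size $n$, as in Example 3.3, and the language of terms whose value is the neutral element. Automata with fewer than $n$ states are blind. If the characteristic function were derivable from them, some blind automaton $B$ would determine membership in the language. But $B(t)$ determines $B(t\,\omega\,a)$ for every $a\in A$, and the unique $a$ for which $t\,\omega\,a$ is in the language determines $\operatorname{val}(t)$. So $A$ would divide $B$. ∎

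**Corollary 5.3.** Let $\mathcal F$ be a finite set of MSO tree transductions. The characteristic function of some regular tree language cannot be obtained, using composition and map, from $\mathcal F$ and the functions derivable from $\emptyset$.

*Proof.* By Lemmas B.1 and B.2, every MSO transduction is derivable from a single automaton. Apply Corollary 5.2 with $n$ larger than the sizes of the automata needed for $\mathcal F$. ∎

The missing function is the fold of one finite multiplication table, followed by a test of the result. So the situation for trees differs from that for strings, where group multiplication and finitely many families of primes replace iteration. For trees, adding Boolean formula evaluation, or any other finite list of automata, still leaves such a fold underivable.

## 6. Perspectives

The main remaining question is decomposition without reversibility. Our soundness proof already allows arbitrary automata as resources. However, Lemma 4.2 inverts contexts, and we have no substitute for this step in general.

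One can also try to enlarge the class of tame functions. Natural candidates are MSO interpretations of arbitrary dimension whose formulas are recognised by blind automata, and relabellings defined in monadic transitive closure logic. The latter would give an algebraic proof that this logic is weaker than MSO on trees [11]. Example 3.4 shows that the enlargement must stop before unrestricted duplication.

## A. Register transducers

The three appendices prove Proposition 4.9.

Consider a register transducer and a blind automaton $B$ on its outputs. Let $B'$ be the automaton that stores, for each register, the operation on states of $B$ induced by its content. Then $B'$ determines the state of $B$ on the output. We show that $B'$ is blind.

Precomposing a register transducer with an encoding gives a register transducer. We may therefore assume that the inputs are terms. We must find two terms of different value on which $B'$ agrees.

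**Wirings.** Let $K$ be a 1-context over $A$. The content of a register $r$ on $K[t]$ is obtained from a fixed context $U_K(r)$ by substituting the register contents on $t$. Each register occurs at most once in all the contexts $U_K(r)$ together.

A *port* is a pair $(r,i)$, where $i$ is between $1$ and the arity of $r$. The *wiring* of $K$ consists of:

- the partial function $\lambda$ with $\lambda(r')=r$ when $r'$ occurs in $U_K(r)$;
- the relation $S$ on ports with $(r',i)\,S\,(r,j)$ when $r'$ occurs in $U_K(r)$ and hole $j$ lies inside its $i$-th argument.

The wiring of a composition of contexts is obtained by composing the partial functions and the relations. The wiring does not depend on the subtrees beside the path to the hole. This is because their register contents use each hole exactly once, so substituting them neither deletes nor duplicates anything.

Wirings thus define a morphism from words of directions to a finite monoid. Apply Lemma 4.6, obtaining $w$, $h$ and an idempotent wiring $e=(\lambda,S)$.

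**Persistent registers.** Call $r$ *persistent* if $\lambda(r)=r$. By idempotency, the image of $\lambda$ consists of the persistent registers. Any other register has the same content on all terms $w[s]$, and in particular on all terms $h(t)$. We substitute these fixed contents wherever such registers occur.

Fix a persistent register $r$. Its update along $w$ is now a context $W$ that contains $r$ exactly once and no other register. Its update along $h(\omega)$ is a context $K_\omega$ that contains exactly two register occurrences: the left copy $x$ and the right copy $y$ of $r$.

Restrict $S$ to the ports of $r$, which we identify with their numbers. This restriction is idempotent. The same relation $S$ describes which holes lie inside which arguments in three cases: for $r$ in $W$, for $x$ in $K_\omega$, and for $y$ in $K_\omega$.

Call a port $i$ *live* if $i\,S\,j$ for some $j$, and *dead* otherwise. For a dead port $i$, the $i$-th argument of $r$ in $W$ is a fixed output tree $c_i$. Both holes of $h(\omega)$ are wrapped in $w$, so the $i$-th arguments of $x$ and $y$ in $K_\omega$ are also $c_i$.

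Let $E_r(t)$ be the content of $r$ on $h(t)$, with $c_i$ substituted for each dead hole $i$. There are two cases.

*Case 1: all ports are dead.* This includes registers of arity zero. All arguments of $x$ and $y$ are fixed trees, so neither occurrence lies below the other. Plugging the trees $c_i$ into the holes of $K_\omega$ expresses $E_r(s\,\omega\,t)$ as a fixed 2-context applied to $E_r(s)$ and $E_r(t)$. Thus $E_r$ is an encoding into the alphabet of $B$.

*Case 2: some port is live.* For each $\omega$, some hole of $K_\omega$ lies below both $x$ and $y$. So one occurrence is below the other, say $y$ lies inside argument $i_0$ of $x$.

Let $i$ be any live port, with $i\,S\,j$. Hole $j$ lies below $y$, and therefore inside argument $i_0$ of $x$. It also lies inside argument $i$ of $x$. Hence $i=i_0$, and there is exactly one live port.

Choose $j$ with $i_0\,S\,j$. By idempotency, $i_0\,S\,i\,S\,j$ for some $i$. This $i$ is live, so $i_0\,S\,i_0$. Thus $E_r(t)$ is a 1-context, and in $K_\omega$ the surviving hole lies below both occurrences. Writing composition of 1-contexts as a product, we get
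$$E_r(s\,\omega\,t)=\alpha\,E_r(s)\,\beta\,E_r(t)\,\gamma\qquad\text{or}\qquad E_r(s\,\omega\,t)=\alpha\,E_r(t)\,\beta\,E_r(s)\,\gamma.$$
The contexts $\alpha,\beta,\gamma$ and the choice of alternative depend only on $r$ and $\omega$. So the function that $E_r(t)$ induces on the states of $B$ is computed by a monoid automaton. This automaton is blind by Lemma 4.7.

**Conclusion.** In both cases, the state or function induced by $E_r(t)$ in $B$ is computed by a blind automaton precomposed with an encoding. Lemma 4.5 gives one faithful $h'$ that makes these values constant on all terms $h'(t)$, for all persistent $r$.

On $w[h(t)]$, the content of a persistent register $r$ is obtained by inserting $E_r(t)$ into a fixed context, because its dead arguments in $W$ are the trees $c_i$. The other registers have fixed contents. Hence $B'$ agrees on all the terms $w[h(h'(a))]$ with $a\in A$, and these terms have different values. ∎

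## B. First-order transductions

A *first-order relabelling* keeps the shape of the tree and computes the new labels using formulas with one free variable. MSO relabellings are defined likewise.

We use the standard compositionality of both logics. The rank-$r$ theory of a tree with distinguished nodes is determined by the rank-$r$ theories of the parts in a decomposition into a context and subtrees. In particular, rank-$r$ theories of trees are computed by an automaton $T_r$.

**Lemma B.1.** In either logic, a relabelling of rank $r$ is a relabelling by $T_r$ followed by a top-down relabelling. First-order relabellings are tame.

*Proof.* After relabelling by $T_r$, a top-down automaton can compute the rank-$r$ theory of the context above each node $v$. Together with the label of $v$, this determines the rank-$r$ theory of the tree with $v$ distinguished. This proves the first statement.

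For the second, by Lemma 4.8 it suffices to show that the first-order automaton $T_r$ is blind. We use induction on $r$. The automaton $T_0$ has one state. If $T_r$ is blind, then labelling each node $v$ by the rank-$r$ theory of $(t,v)$ is tame. The value $T_{r+1}(t)$ is determined by the set of these labels. The set of labels in a tree is computed by a monoid automaton, using union, which is blind. So a blind automaton determines $T_{r+1}$. ∎

The next normal form is known [12, 8]. We include a proof for our version of register transducers.

**Lemma B.2.** In either logic, every transduction is a relabelling followed by a register transducer.

*Proof.* For an input node $v$, let $N_v$ be the set of output nodes that are copies of nodes in the subtree of $v$. Choose a rank $r$ sufficient to define the output child relations.

Consider two nodes of $N_v$ with the same copy number, whose origins have the same rank-$r$ theory in the subtree of $v$. By compositionality, they have the same child and parent relations to nodes outside $N_v$. An output node has at most one parent and at most one $i$-th child. It follows that boundedly many output edges join $N_v$ to its complement.

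Thus $N_v$ splits into boundedly many connected pieces, each a context with boundedly many holes. Number the pieces by the pre-order of their roots, and the holes from left to right. Store the $j$-th piece, if it has $k$ holes, in a register $(j,k)$ of arity $k$. We include only arities for which output contexts exist, and fill unused registers with fixed contexts.

The pieces at $v$ are assembled from copies of $v$ and pieces at its children, with each child piece used once. There are finitely many possible updates. Two nodes belong to the same piece exactly when the output path between them stays in $N_v$, which is definable from the output ancestor order. Since the numbers of pieces and holes are bounded, the update at $v$ is definable by formulas with free variable $v$.

A relabelling writes these updates, and a register transducer executes them. At the root, the output is in register $(1,0)$. ∎

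Together with Appendix A, these lemmas show that first-order transductions are tame.

## C. Strings, squaring and map

Let $B$ be a blind automaton on outputs.

**Continuous string functions.** Some automaton on inputs determines $B(f(t))$. The input alphabet has no 2-contexts, so every automaton over it is blind.

**Squaring.** Relabel the input by the restriction of $B$ to the input alphabet. A top-down relabelling can then compute the function on states of $B$ induced by the context above each node $v$. From this it obtains the state $q_v$ of $B$ on the copy of the input with $v$ marked.

Now apply the encoding that gives each node $v$ one additional child, namely a fixed tree with state $q_v$. The result has the same state in $B$ as the square of the input. The two relabellings are tame, and $B$ precomposed with an encoding is blind. So squaring is tame.

**Map.** Let $f$ be a tame function on trees over $\Sigma\subseteq\Delta$, and let $C$ be a blind automaton that determines $B(f(t))$. Extend $C$ to $\Delta$ with a sink state for trees that contain a letter outside $\Sigma$.

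The extension is blind. For an encoding of terms that uses only $\Sigma$, this follows from blindness of $C$. Otherwise, some term $s$ is sent to the sink. Then so are all terms $s\,\omega\,a$, and these take every value in $A$.

Relabel the input by this extension. Then use a transducer with one nullary register to replace each maximal subtree $s$ over $\Sigma$ by a fixed tree with state $B(f(s))$. At a node whose state is not the sink, the update writes this fixed tree and discards the children. At every other node, it keeps the original letter and the children.

Both steps are tame, and the result has the same state in $B$ as the output of $\mathrm{map}\,f$. Hence $\mathrm{map}\,f$ is tame, which completes the proof of Proposition 4.9. ∎
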